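# Generic fibres of Poisson morphisms: the Jacobi identity can be achieved to every order, but not exactly

Claude

*Autonomous unpublished manuscript*

**Abstract.** León Sánchez and Moosa constructed generic fibres of dominant Poisson morphisms using biderivations that need not satisfy the Jacobi identity. We prove that, over a Poisson field depending only on the target, the Jacobi identity can be achieved to any prescribed order along the fibre, and exactly on its formal neighbourhood. Two counterexamples show that this is optimal. In particular, there is a polynomial Poisson map that has no Poisson generic fibre over any field.

## 1. Introduction

Throughout, $k$ is a field of characteristic zero, algebras are commutative, and $\otimes=\otimes_k$. A *bracket* is a skew-symmetric $k$-bilinear map that is a derivation in each variable. Put $H_a=\{a,\cdot\}$. The *Jacobiator*
$$\operatorname{Jac}(a,b,\cdot)=[H_a,H_b]-H_{\{a,b\}}$$
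is alternating and is a derivation in each variable. A bracket is *Poisson* if its Jacobiator vanishes. An ideal is *stable* if every $H_a$ preserves it.

Let $\phi:X\to Y$ be a dominant Poisson morphism of irreducible affine varieties. Write $S=k[Y]\subseteq R=k[X]$ and $K=k(Y)$. For a field $L\supseteq k$, put $S_L=S\otimes L$ and $R_L=R\otimes L$. The following is [LM, Definitions 3.3 and 3.7], specialised to brackets.

**Definition.** A *generic $B$-fibre of $\phi$ over $L$* consists of a $k$-embedding $\alpha:K\to L$ and brackets on $L$, $S_L$, $R_L$ such that:

- **(F1)** they extend the brackets of $S$ and $R$, and the maps $L\to S_L\to R_L$ preserve brackets;
- **(F2)** stable ideals of $S$ and of $R$ generate stable ideals of $S_L$ and of $R_L$, respectively;
- **(F3)** the ideal $\mathfrak m=\ker(S_L\to L)$ of the point $\alpha$ and the ideal $I=\mathfrak mR_L$ of its fibre are stable.

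We say that it has *order $N$* if the Jacobiator of $R_L$ takes values in $I^N$. We call it a *Poisson generic fibre* if the Jacobiator is zero.

### What was known

The main theorem of León Sánchez and Moosa [LM, Theorem 3.9] gives a generic $B$-fibre over $L=K$. It has order $1$, because $R_K/I$ is a localisation of $R$. They show that the usual tensor product bracket does not work, and they note that their own bracket need not be Poisson. They do not decide whether another choice could be Poisson, which is the question that motivates their construction. I know of no later improvement of their theorem.

### New results

**Theorem A.** *Let $Y$ be an irreducible affine Poisson variety of dimension $n$. There is a Poisson field $L\supseteq k(Y)$, depending only on $Y$, such that the following hold for every Poisson homomorphism $S\to R$.*

1. *For every $N\ge1$ there are brackets on $S_L$ and $R_L$, functorial in $R$, that satisfy* (F1)–(F3) *and have order $N$.*
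2. *As $N\to\infty$ these brackets converge to a Poisson bracket on $\varprojlim R_L/I^N$. In this ring the ideal of the fibre is generated by $n$ Poisson central elements.*

*If $Y$ is generically symplectic, one can take $L=k(Y)$.*

For many targets the Jacobi identity can be achieved exactly. A *Poisson torsor* is a torsor $T$ under an affine Poisson algebraic group $G$, with a Poisson structure for which the action $T\times G\to T$ is Poisson.

**Theorem B.** *Suppose $Y$ has a dominant Poisson morphism to a Poisson torsor of the same dimension. Then every dominant Poisson morphism $X\to Y$ has a Poisson generic fibre over $k(Y)$.*

This covers Poisson algebraic groups, duals of Lie algebras, affine spaces with constant brackets, log-canonical tori, and all $Y$ with zero bracket.

In general, however, neither the truncation nor the field extension in Theorem A can be removed.

**Theorem C.** *There is a dominant Poisson morphism $\mathbb A^{50}\to\mathbb A^{26}$, defined over $\mathbb Z$, with the standard symplectic structure on its source, that has no Poisson generic fibre over any field $L$. This remains true if $S_L,R_L$ are replaced by $S_L[1/g],R_L[1/g]$ for any $g\in S_L\setminus\mathfrak m$.*

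**Theorem D.** *Over $k=\mathbb C$ there is a dominant Poisson morphism that has no generic $B$-fibre of order $2$ over $k(Y)$, or over any finite extension of $k(Y)$. This remains true if* (F2) *is dropped.*

Theorem C answers the motivating question of [LM] in the negative. The resulting picture is:

| | order 1 | every finite order | Poisson |
|---|---|---|---|
| over $k(Y)$ | always [LM] | not always (D) | not always (C, D) |
| over some $L$ | always [LM] | **always (A)** | **not always (C)** |

Section 6 explains why the base field is assumed to be central for the brackets.

## 2. Proof of Theorem A

Fix a transcendence basis $y_1,\dots,y_n\in S$ of $K/k$. Let $\partial_1,\dots,\partial_n$ be the dual commuting derivations of $K$, and put $\pi_{ij}=\{y_i,y_j\}$.

**Lemma 1.** *Let $P$ be a $K$-algebra with commuting derivations $\nabla_j$ extending the $\partial_j$. Then $A=R\otimes_SP$ has a Poisson bracket such that $R\to A$ is Poisson and*
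$$\{r,p\}=\sum_j\{r,y_j\}\nabla_jp,\qquad \{p,q\}=\sum_{i,j}\pi_{ij}\,\nabla_ip\,\nabla_jq \qquad(r\in R,\ p,q\in P).$$

*Proof.* Define a derivation $\mathsf d:A\to A\otimes_R\Omega_{R/k}$ by
$$\mathsf d(rp)=p\,dr+r\sum_j\nabla_j(p)\,dy_j.$$
It is well defined because $ds=\sum_j\partial_j(s)\,dy_j$ in $K\otimes_S\Omega_{S/k}$. Let $\pi$ be the $A$-bilinear extension of the Poisson tensor of $R$, and set $\{a,b\}=\pi(\mathsf da,\mathsf db)$. This bracket satisfies the stated formulas.

Call a derivation $D$ of $A$ *horizontal* if $Dp=\sum_jD(y_j)\nabla_jp$ for all $p\in P$. Every $H_a$ is horizontal. If $D,D'$ are horizontal, then
$$DD'p=\sum_jDD'(y_j)\nabla_jp+\sum_{i,j}D(y_i)D'(y_j)\nabla_i\nabla_jp.$$
The last sum is symmetric in $D,D'$, so $[D,D']$ is horizontal. Hence $\operatorname{Jac}$ is horizontal in each variable. It vanishes on $R^3$, and a horizontal derivation that vanishes on $R$ is zero. Applying this to the three variables in turn gives $\operatorname{Jac}=0$. ∎

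**Choice of $L$.** We need a field $L\supseteq K$ with commuting extensions of the $\partial_i$, equipped with the bracket $\{l,l'\}=\sum\pi_{ij}\,\partial_il\,\partial_jl'$. We require that $\bigoplus_i L\partial_i$ have a basis $\delta_1,\dots,\delta_n$ consisting of derivations of this bracket.

If $Y$ is generically symplectic, take $L=K$ and $\delta_a=H_{y_a}$.

In general, choose a closed point at which $(y_1,\dots,y_n)$ is étale and the Poisson tensor has maximal rank. Let $k'$ be its residue field. By the formal Darboux–Weinstein theorem, the completed local ring is $k'[[z_1,\dots,z_n]]$ with all $\{z_a,z_b\}$ constant. Take $L$ to be its fraction field and $\delta_a=\partial/\partial z_a$.

(The proof in [W] works formally over $k'$. If the bracket is nonzero at the origin, choose $z_1,z_2$ in the maximal ideal with $\{z_1,z_2\}=1$. The ring is then $A[[z_1,z_2]]$, where $A$ is the common kernel of $H_{z_1}$ and $H_{z_2}$. Continue with $A$. The last factor has zero bracket because the rank is maximal.)

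**The formal structure.** We use a Taylor expansion, as is customary in formal geometry. Put $P=L[[t_1,\dots,t_n]]$. Extend the $\partial_i$, the $\delta_a$ and the bracket to $P$ continuously and $k[[t]]$-linearly. With $\Delta=\sum_at_a\delta_a$, the map $\Phi=\exp\Delta$ is a Poisson automorphism of $P$. Define commuting derivations
$$\nabla_j=\Phi\,\partial_j\,\Phi^{-1}=\exp(\operatorname{ad}\Delta)(\partial_j)=\sum_iu_{ji}\partial_i,\qquad u_{ji}\in P.$$

Regard $P$ as a $K$-algebra **through $\Phi$**. Then $\nabla_j$ extends $\partial_j$, so Lemma 1 makes $R\otimes_SP$ a Poisson algebra. The $t_a$ are central in it, since $\nabla_jt_a=0$. Because $\Phi$ is Poisson,
$$\{p,q\}_P=\Phi\{\Phi^{-1}p,\Phi^{-1}q\}_P=\sum_{i,j}\Phi(\pi_{ij})\,\nabla_ip\,\nabla_jq.$$
Hence $L\subseteq P\to R\otimes_SP$ is a Poisson map. For $r\in R$ and $l\in L$ we have
$$\{r,l\}=\sum_{i,j}\{r,y_j\}\,u_{ji}\,\partial_il. \tag{1}$$

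Consider the $L$-algebra map $S_L\to P$, $s\otimes l\mapsto\Phi(s)l$. The elements $y_j\otimes1-1\otimes y_j$ are regular parameters at the $L$-point $\alpha$. Modulo $(t)^2$ their images are $\sum_a\delta_a(y_j)t_a$, and the matrix $(\delta_a(y_j))$ is invertible. Therefore $S_L/\mathfrak m^N\cong P/(t)^N$ and
$$R_L/I^N\cong (R\otimes_SP)/(t)^N. \tag{2}$$
These are Poisson algebras, compatibly as $N$ varies.

**Algebraic brackets.** Choose $u_{ji}^{(N)}\in S_L$ lifting $u_{ji}$ modulo $(t)^N$. This choice does not involve $R$. Let $\mu(r,l)\in R_L$ be the right side of (1) with $u_{ji}^{(N)}$ in place of $u_{ji}$. It is a derivation in each variable, so
$$\{rl,r'l'\}_N=\{r,r'\}ll'+rr'\{l,l'\}+r'l\,\mu(r,l')-rl'\,\mu(r',l)$$
defines a bracket on $R_L$. It is functorial in $R$ and satisfies (F1).

If $J\subseteq R$ is stable, then $\{J,y_j\}\subseteq J$, so $\mu(J,L)\subseteq JR_L$. This gives (F2).

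The projection from $R_L$ to (2) preserves brackets of elements of $R\cup L$, hence all brackets. So $I$ is stable and the Jacobiator lies in $I^N$. The case $R=S$ gives the assertions about $S_L$ and $\mathfrak m$. This proves part 1. Part 2 follows by taking the inverse limit of (2). ∎

## 3. Proof of Theorem B

Let $\psi:Y\to T$ be the given morphism. Transport the product Poisson structure along the isomorphism
$$X\times G\to X\times T,\qquad (x,g)\mapsto(x,\psi\phi(x)\cdot g).$$
Both projections from $X\times T$ are then Poisson, and stable ideals of $R$ generate stable ideals. The graph of $\psi\phi$ is the image of $X\times\{e\}$. It is a Poisson subscheme, because the Poisson tensor of $G$ vanishes at $e$. The construction is natural in $X$, so $X\times T\to Y\times T$ is Poisson.

The map $k[T]\to K$ is a localisation followed by a finite separable field extension. So derivations, and hence brackets, extend uniquely from $R\otimes k[T]$ to $R_K$. By uniqueness, the extension is Poisson and satisfies (F1). It also takes stable ideals to stable ideals: for $a$ in a stable ideal $J$, the derivation $H_a$ modulo $JR_K$ vanishes on $R\otimes k[T]$, hence on $R_K$. This gives (F2).

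Let $I'\subseteq I$ be the stable ideal of $R_K$ coming from the graph of $\psi\phi$. Then
$$R_K/I'=R\otimes_S(K\otimes_{k(T)}K).$$
Since $K\otimes_{k(T)}K$ is a finite product of fields, $I/I'$ is generated by an idempotent. Derivations kill idempotents, so $I$ is stable. The same argument applies to $\mathfrak m$. ∎

## 4. Proof of Theorem C

We use the following theorem.

**Ax's theorem** [A, Theorem 3]. *Let $\partial$ be a derivation of a field of characteristic zero, with field of constants $\mathcal C$. Suppose $\partial b_i=\partial u_i/u_i$ for $i=1,\dots,m$, and that the $\partial b_i$ are linearly independent over $\mathbb Q$. Then $\operatorname{trdeg}_{\mathcal C}\mathcal C(b_1,\dots,b_m,u_1,\dots,u_m)\ge m+1$.*

We will show that a Poisson generic fibre would place seven logarithms in a field too small to contain them.

### The example

In this section $1\le i\le3$ and $1\le j\le7$. Let
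$$R=k[x,y_i,c_{ij},\xi,\eta_i,\gamma_{ij}]$$
have the standard symplectic bracket, with $\{\xi,x\}=\{\eta_i,y_i\}=\{\gamma_{ij},c_{ij}\}=1$. Put
$$e_i=y_i\eta_i,\qquad a_i=\sum_j\frac{c_{ij}}{x-j},\qquad h=\xi+\sum_ia_ie_i,\qquad f=\prod_j(x-j).$$
The elements $x,y_i,c_{ij}$ Poisson commute, and
$$\{h,x\}=1,\qquad\{h,y_i\}=a_iy_i,\qquad\{h,c_{ij}\}=0.$$
Hence $S=k[x,y_i,c_{ij},fh]$ is a Poisson subalgebra of $R$. The inclusion defines $\phi:\mathbb A^{50}\to\mathbb A^{26}$. (Brackets built in this way from a vector field also underlie the counterexamples in [BLLM].)

Suppose there is a Poisson generic fibre over $L$, with brackets defined after inverting some $g\notin\mathfrak m$. We obtain Poisson fields
$$L\subseteq\mathcal E=L(x,y,c,h)\subseteq\mathcal F=\operatorname{Frac}R_L=\mathcal E(e,\gamma).$$
The 24 elements $e_i,\gamma_{ij}$ are algebraically independent over $\mathcal E$.

For $u\in K$ write $\bar u=\alpha(u)\in L$. By (F3), evaluation at $\alpha$ preserves brackets. In particular, so does $u\mapsto\bar u$.

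### Step 1. A consequence of (F2)

We claim that
$$\{u,c_{ij}\}=0,\qquad \{u,y_i\}=a_iy_i\{u,x\}\qquad\text{for all }u\in\mathcal E. \tag{3}$$
This holds for $u\in S$, so it suffices to treat $u\in L$.

For $m\in\mathbb N^{3\times7}$ and $\lambda\in\mathbb Z^3$, let $J_{m,\lambda}\subseteq S$ be generated by the elements
$$c_{ij}-m_{ij},\qquad y_i-\lambda_i\prod_j(x-j)^{m_{ij}}.$$
This ideal is stable, because $\lambda_i\prod_j(x-j)^{m_{ij}}$ solves $dy_i/dx=a_iy_i$ when $c=m$. Apply $H_u$ to the generators. By (F2), the elements
$$\{u,c_{ij}\}\qquad\text{and}\qquad f\{u,y_i\}-fa_iy_i\{u,x\}$$
lie in $J_{m,\lambda}S_L[1/g]$ for all $m,\lambda$.

The union of the subvarieties $V(J_{m,\lambda})$ is Zariski dense in $Y_L$, as one sees by varying first $\lambda$ and then $m$. So both elements are zero, which proves (3).

### Step 2. Two families of derivations

Define derivations of $\mathcal F$ by
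$$C_{ij}=H_{c_{ij}},\qquad E_i=y_i^{-1}H_{y_i}-a_iH_x,$$
$$\bar C_{ij}=H_{\bar c_{ij}},\qquad \bar E_i=\bar y_i^{-1}H_{\bar y_i}-\bar a_iH_{\bar x},\qquad\partial=H_{\bar h}.$$

By (3), $C_{ij}$ and $E_i$ kill $\mathcal E$. Evaluating them on $e,\gamma$ gives
$$C_{ij}=-\partial/\partial\gamma_{ij},\qquad E_i=-\partial/\partial e_i\qquad\text{on }\mathcal E(e,\gamma).$$

By (F1), the derivations $\bar C_{ij},\bar E_i,\partial$ preserve $L$ and $\mathcal E$. Take $u\in L$ in (3) and evaluate at $\alpha$. This shows that $\bar C_{ij}$ and $\bar E_i$ kill $L$.

By (F3), $\{\bar s,r\}\equiv\{s,r\}\pmod I$ for $s\in S$ and $r\in R$. So the matrix of values of $(\bar E,\bar C)$ on $(e,\gamma)$ is congruent to $-\mathrm{Id}$ modulo the proper ideal $I$. These 24 derivations are therefore linearly independent over $\mathcal F$. Also $\partial x\ne0$, because its value at $\alpha$ is $\{\bar h,\bar x\}=1$.

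Now we use the Jacobi identity. For $u\in\mathcal E$, put $w=\{u,x\}$. By (3), we have $[H_u,C_{ij}]=0$ and
$$[H_u,E_i]=H_{a_iw}-\{u,a_i\}H_x-a_iH_w=w\sum_j\frac{C_{ij}}{x-j}.$$
Since $C_{ij}$ and $E_i$ kill $\mathcal E$, every $\mathcal E$-linear combination $D$ of such $H_u$ satisfies
$$[D,C_{ij}]=0,\qquad[D,E_i]=D(x)\sum_j\frac{C_{ij}}{x-j}. \tag{4}$$
The same computation with bars, taking $u=\bar h$, gives
$$[\partial,\bar C_{ij}]=0,\qquad[\partial,\bar E_i]=\sum_j\frac{\bar C_{ij}}{\bar x-j}. \tag{5}$$

### Step 3. Logarithms appear

Adjoin indeterminates $\ell_1,\dots,\ell_7$ to $L,\mathcal E,\mathcal F$, obtaining fields $L_1,\mathcal E_1,\mathcal F_1$. Set $\partial\ell_j=1/(\bar x-j)$, and let all of $C,E,\bar C,\bar E$ kill the $\ell_j$.

Relations (5), and relations (4) for $D=\partial,\bar C_{ij},\bar E_i$, remain valid, since both sides kill every $\ell_j$. By (5), the 24 derivations
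$$\bar C_{ij},\qquad \bar E_i-\sum_j\ell_j\bar C_{ij} \tag{6}$$
commute with $\partial$. Let $V$ be their $\mathcal E_1$-span. Every $D\in V$ kills $L_1$, preserves $\mathcal E_1$, and satisfies (4).

Let $V_0\subseteq V$ be the subspace of derivations that kill $\mathcal E_1$. By (3), it is defined by the two $\mathcal E_1$-linear conditions $Dx=Dh=0$. Hence $\dim V_0\ge22$.

The space $V_0$ is stable under $[\partial,\cdot]$. Take its reduced row echelon basis with respect to (6). For each basis vector $D$, the element $[\partial,D]\in V_0$ has all pivot coordinates zero. So $[\partial,D]=0$.

Each such $D$ is an $\mathcal E_1$-linear derivation of $\mathcal E_1(e,\gamma)$, so we can write
$$D=\sum_i\epsilon_iE_i+\sum_{i,j}\beta_{ij}C_{ij}.$$
By (4) and $Dx=0$, it commutes with all $E_i$ and $C_{ij}$. Hence $\epsilon_i,\beta_{ij}\in\mathcal E_1$. There are only 21 derivations $C_{ij}$, so some basis vector $D$ has some $\epsilon_i\neq0$. Fix this $D$ and this $i$.

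Expanding $[\partial,D]=0$ by means of (4) gives
$$\partial\epsilon_i=0,\qquad \partial\beta_{ij}+\epsilon_i\frac{\partial x}{x-j}=0.$$
Thus the elements $b_j=-\beta_{ij}/\epsilon_i$ satisfy
$$b_j\in L_1(c,x,y_1,y_2,y_3,h),\qquad \partial b_j=\frac{\partial(x-j)}{x-j}\qquad(j=1,\dots,7). \tag{7}$$

### Step 4. The contradiction

The seven elements $\partial b_j$ are linearly independent over $L_1$, because $\partial x\ne0$ and $x$ is transcendental over $L_1$. So we can choose six of them that are $L_1$-linearly independent modulo $L_1$. The corresponding rational functions $b_j$ involve finitely many coefficients from $L_1$, say $d$ of them.

For $N\ge1$, adjoin to $L_1$ independent copies $(c^\nu,x^\nu,y^\nu,h^\nu)$ of the variables, for $\nu=1,\dots,N$. Let $\partial$ act on each copy by the same formulas as on $\mathcal E_1$. Let $\mathcal C$ be the field of constants of the resulting differential field. By (3), it contains all the $c^\nu_{ij}$.

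The $6N$ chosen elements $\partial b_j^\nu$ are linearly independent over $L_1$. Indeed, if rational functions in disjoint sets of variables sum to zero, then each lies in $L_1$. By (7) and Ax's theorem,
$$6N+1\le\operatorname{trdeg}_{\mathcal C}\mathcal C(b_j^\nu,\ x^\nu-j).$$
But this field lies in the field generated over $\mathcal C$ by the $d$ coefficients and the $5N$ elements $x^\nu,y_i^\nu,h^\nu$. So $6N+1\le d+5N$, which is false for $N\ge d$. ∎

## 5. Proof of Theorem D

### The example

In this section $1\le i,j\le5$ and $d=145$. Choose distinct integers $\lambda_{i\beta}$, indexed by $i$ and by the $\beta\in\mathbb N^5$ with $|\beta|\le d$. Put
$$f=\prod_{i,\beta}(x-\lambda_{i\beta}),\qquad G_i=\sum_{\beta}c^\beta\log(x-\lambda_{i\beta}),\qquad g_i=\partial_xG_i.$$
Let $R=\mathbb C[x,f^{-1},y_i,c_j,\xi,\eta_i,\gamma_j]$ have the standard symplectic bracket, with $\xi,\eta,\gamma$ conjugate to $x,y,c$. Put
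$$h=\xi+\sum_ig_i\eta_i,\qquad S=\mathbb C[x,f^{-1},y,c,h].$$
Then $S$ is a Poisson subalgebra of dimension $12$, and $R=S[\eta,\gamma]$.

Suppose that $L$ is finite over $K$ and that we have brackets satisfying (F1) and (F3), with Jacobiator in $I^2$. The field $F=\operatorname{Frac}(R_L/I)=L(\eta,\gamma)$ is finite over $\mathbb C(X)$.

### Step 1. A Lie algebra of vector fields

Let $M=(I/I^2)\otimes_{R_L/I}F$. Identify the class of $s\otimes1-1\otimes s$ with $H_s$. Then $M$ becomes the 12-dimensional subspace of $\operatorname{Der}_{\mathbb C}F$ with basis $H_x,H_{y_i},H_{c_j},H_h$.

For $r\in R$, the operator $\{r\otimes1,\cdot\}$ induces an operator $\nabla_{H_r}$ on $M$. Since $X$ is symplectic, these operators define a connection $\nabla$ on $M$. The bracket $I\times I\to I$ induces an $F$-bilinear map $B:M\times M\to M$. The Jacobi identity modulo $I^2$ shows that $\nabla$ is flat and that $B$ is parallel.

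Write $s_1=s\otimes1$ and $s_2=1\otimes s$. For $s,u\in S$,
$$\{s_1,u_1-u_2\}-\{u_1,s_1-s_2\}-\{s_1-s_2,u_1-u_2\}=\{s,u\}_1-\{s,u\}_2.$$
Torsion is $F$-bilinear, so it follows that
$$[U,V]=\nabla_UV-\nabla_VU-B(U,V)\qquad(U,V\in M). \tag{8}$$
Moreover, $S_L$ is closed under the bracket. So, in the above basis,
$$\text{the connection matrix of }\nabla_{H_s}\text{ has entries in }L\text{ for every }s\in S. \tag{9}$$

Embed $F$ in the field of meromorphic germs at a general point of $X$, and fix branches of the logarithms there. By (8), the flat sections of $M$ form a 12-dimensional complex Lie algebra $\mathfrak g$ of germs of vector fields.

Let $\tilde F$ be the field generated over $F$ by the coefficients of a basis of $\mathfrak g$. It is closed under all coordinate derivatives, and
$$\operatorname{trdeg}_{\mathbb C(X)}\tilde F\le144. \tag{10}$$

Put $z_i=y_i-G_i$. The field $\mathcal C$ of germs killed by $\mathfrak g$ consists of the meromorphic functions of $(c,z)$.

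### Step 2. An algebraic dependence

We show that the 25 functions $\partial_{c_j}G_i$ are algebraically dependent over $\tilde F\mathcal C$.

The function $z_i$ Poisson commutes with $S$. So the vector field
$$Z_i=H_{z_i}=H_{y_i}-g_iH_x-\sum_j(\partial_{c_j}G_i)H_{c_j} \tag{11}$$
commutes with every $H_s$, $s\in S$. It kills $K$, hence also $L$.

Apply $Z_i$ to the equations $\nabla_{H_s}e=0$, for $e\in\mathfrak g$. By (9), we get $\nabla_{H_s}[Z_i,e]=0$. Therefore $[Z_i,e]=\kappa_i(e)$, where $\kappa_i$ is an $\operatorname{End}(\mathfrak g)$-valued function with entries in $\mathcal C$. By the Jacobi identity for vector fields, $\kappa_i$ takes values in $\operatorname{Der}\mathfrak g$.

Expand $Z_i$ in a basis of $\mathfrak g$, and so regard it as a $\mathfrak g$-valued function $w_i$. Then $\kappa_i(e)=[w_i,e]_{\mathfrak g}-e(w_i)$. Put $\mathfrak a=\mathfrak g\rtimes\operatorname{Der}\mathfrak g$. The $\mathfrak a$-valued functions $W_i=w_i-\kappa_i$ satisfy
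$$e(W_i)=-\operatorname{ad}_e(W_i)\qquad(e\in\mathfrak g). \tag{12}$$

Let $\Gamma\subseteq GL(\mathfrak a)$ be the smallest algebraic group whose Lie algebra contains $\mathfrak b=\operatorname{ad}\mathfrak g$. We claim that $\dim\Gamma\le24$.

By Chevalley's theorem [B, 7.8–7.9], $\operatorname{Lie}[\Gamma,\Gamma]=[\mathfrak b,\mathfrak b]$. Write $\Gamma/[\Gamma,\Gamma]=T\times U$, with $T$ a torus and $U$ a vector group. By minimality, $\mathfrak b$ maps onto $\operatorname{Lie}U$. Hence $\dim\Gamma\le12+\dim T$. The group $\Gamma$ preserves $\mathfrak g$ and acts trivially on $\mathfrak a/\mathfrak g$. So a maximal torus of $\Gamma$ acts faithfully on $\mathfrak g$, and $\dim T\le12$. This proves the claim.

Let $\mathcal Z\subseteq\mathfrak a^5$ be the Zariski closure of the image of $W=(W_1,\dots,W_5)$. By (12), $\mathcal Z$ is $\Gamma$-stable, and the $\Gamma$-invariants of $\mathbb C(\mathcal Z)=\mathbb C(W)$ lie in $\mathcal C$. By Rosenlicht's theorem [R], the transcendence degree of $\mathbb C(\mathcal Z)$ over its invariants is the dimension of a general orbit. Thus
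$$\operatorname{trdeg}_{\mathcal C}\mathcal C(W)\le24.$$
By (11), all 25 functions $\partial_{c_j}G_i$ lie in $\tilde F(W)$. They are therefore algebraically dependent over $\tilde F\mathcal C$.

### Step 3. The contradiction

Let $b$ be the tuple of these 25 functions. Put
$$D=\partial_{c_1}+\sum_i(\partial_{c_1}G_i)\,\partial_{y_i},\qquad \mathcal K_m=\tilde F\mathcal C(b,Db,\dots,D^{m-1}b).$$
Since $Dz_i=0$, the derivation $D$ preserves $\mathcal C$. Also $D\tilde F\subseteq\mathcal K_1$. Hence $D\mathcal K_m\subseteq\mathcal K_{m+1}$ for all $m\ge0$.

By Step 2, one entry of $b$ is algebraic over the field generated by $\mathcal K_0$ and the other entries. Differentiating repeatedly, the same entry of $D^mb$ is algebraic over the field generated by $\mathcal K_m$ and the other entries of $D^mb$. Together with (10), this gives
$$\operatorname{trdeg}_{\mathbb C(X)\mathcal C}\mathcal K_d\le144+24d. \tag{13}$$

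On the other hand, $\mathbb C(X)\mathcal C=\mathcal C(x,\xi,\eta,\gamma,G_1,\dots,G_5)$. The functions $\log(x-\lambda_{i\beta})$ are algebraically independent over $\mathbb C(x)$, by monodromy. They remain so over $\mathcal C(x,\xi,\eta,\gamma)$, as one sees by fixing general values of the local coordinates $c,z,\xi,\eta,\gamma$.

The derivatives $\partial_c^\beta G_i$ with $|\beta|\le d$ are obtained from these logarithms by an invertible triangular matrix over $\mathbb C[c]$. So they too are algebraically independent over $\mathcal C(x,\xi,\eta,\gamma)$.

The entries of $b,Db,\dots,D^{d-1}b$ are $25d$ distinct derivatives of this kind, all with $\beta\ne0$. Thus (13) gives $25d\le144+24d$, which is false for $d=145$. ∎

## 6. A remark on the base field

In the arXiv version of [LM], Theorem 3.9 is stated for arbitrary biderivations, which need not be $k$-bilinear. In that generality it needs an extra hypothesis. Its proof prescribes $\{r\otimes1,1\otimes y_i\}=\{r,y_i\}\otimes1$. For $r\in k$, this is consistent only if $\{r,y_i\}\in k$. The Poisson case is unaffected.

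Here is a counterexample to the unrestricted statement. Take $k=\mathbb Q(u,v)$ and $S=R=k[s,y]$, with
$$\{a,b\}=(\partial_ua+s\,\partial_va)\,\partial_yb.$$
The ideal $(s-c)$ is stable on both sides for every $c\in\mathbb Q$, and also for $c=v/u$.

Suppose there is a generic $B$-fibre over some $L$, with generic point $(\bar s,\bar y)$. By (F2), the element $\{s,\bar y\}$ lies in $(s-c)S_L$ for every $c\in\mathbb Q$, so it is zero. Then (F2) for $c=v/u$ gives $\{v/u,\bar y\}\in L\cap(s-v/u)S_L=0$. But (F3) gives $\{v/u,\bar y\}=(\bar s-v/u)/u\ne0$.
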